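\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[discriminant knot groups of complete intersections]
{Brieskorn's discriminant knot group problem\\ for complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brieskorn asked whether the local fundamental group of the discriminant complement of an isolated hypersurface singularity is constant along the $\mu$-constant stratum. We show that the same question for isolated complete intersection singularities has a negative answer in every positive dimension. Whenever a hypersurface singularity degenerates with constant Milnor number to a complete intersection of higher embedding dimension, the specialization homomorphism fails to be an isomorphism.

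In particular, the group of a plane branch with at least two characteristic exponents is never isomorphic to the group of its monomial curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an isolated complete intersection singularity of dimension $n\geq1$ with Milnor number $\mu$. Let $S$ be a small ball in the base of a versal deformation, and let $D\subset S$ be the discriminant, which parametrizes the singular fibres $X_s$. Following \cite{lo}, we call
\[
\pi^K(X)\quad=\quad\pi_1(S-D)
\]
the \emph{discriminant knot group} of $X$. It is the source of the algebraic and of the geometric monodromy. For simple hypersurface singularities it is the Artin group of the same type.

The \emph{$\mu$-constant stratum} consists of the $s\in S$ for which $X_s$ has a singular point with Milnor number $\mu$. This is then the only singular point of $X_s$, and we write $\pi^K(X_s)$ for its discriminant knot group.

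\begin{defi}
For $s\in S$ and a sufficiently small ball $S_s\subset S$ around $s$, the \emph{specialization homomorphism} is the map
\[
\spe_s:\quad \pi_1(S_s-D)\quad\longrightarrow\quad\pi_1(S-D)
\]
induced by inclusion. On the $\mu$-constant stratum it is a map $\pi^K(X_s)\to\pi^K(X)$.
\end{defi}

At Carg\`ese in 1972, Brieskorn \cite{br} asked whether the group of a hypersurface singularity is constant along its $\mu$-constant stratum. The question is delicate, since Pham \cite{ph} showed that the topological type of a generic plane section of $D$ can change along this stratum. L\"onne \cite{lo} nevertheless proved constancy for plane curve germs of multiplicity at most three, which include Pham's examples.

All the notions involved make sense for complete intersections, and the related question of whether $S-D$ is aspherical has long been studied in that generality. There the answer is negative, by Kn\"orrer \cite{kn} in dimension zero and by Chen, Huang, Qiu and Yu \cite{chqy} for curves. We settle Brieskorn's question in the same generality.

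\begin{thm}\label{main}
Let $X$ be an isolated complete intersection singularity of dimension $n\geq1$ which is not a hypersurface singularity. Let $s$ be a point of its $\mu$-constant stratum such that the singularity of $X_s$ is a hypersurface singularity.
\begin{enumerate}
\item The map $\spe_s:\pi^K(X_s)\to\pi^K(X)$ is not an isomorphism.
\item Suppose moreover that $X$ is weighted homogeneous, and that $X_s$ is a sufficiently small perturbation in which each equation is changed only by terms of at least its own weighted degree. Then $\spe_s$ is surjective, and the two groups have non-isomorphic profinite completions.
\end{enumerate}
\end{thm}

Such degenerations exist in all dimensions.

\begin{cor}\label{alldim}
Let $n\geq1$, let $g$ be a non-degenerate quadratic form and $h$ a general quintic form in $x_0,\dots,x_n$. Then
\[
X_t:\qquad g(x)\;=\;tz,\qquad z^2\;=\;h(x)
\]
is a $\mu$-constant family of isolated complete intersection singularities of dimension $n$. Its algebraic monodromy group is constant, but
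\[
\pi^K(X_t)\quad\not\cong\quad\pi^K(X_0)\qquad\text{for }t\neq0 .
\]
\end{cor}

For $n=1$ one may take $xy=tz$, $z^2=x^5+y^5$. The general member is then the unimodal plane curve singularity $T_{2,5,5}$, with $\mu=11$. Teissier's degeneration of a branch to the monomial curve of its semigroup provides many more examples.

\begin{cor}\label{branch}
Let $C$ be an irreducible plane curve germ with at least two characteristic exponents, and let $C^\Gamma$ be the monomial curve with the same semigroup. Then $\pi^K(C^\Gamma)$ is a proper quotient of $\pi^K(C)$, and the two groups are not isomorphic.
\end{cor}

The reason for the jump is that the representations of $\pi^K(X)$ detect whether $X$ is a hypersurface. We call an invertible linear map $T$ a \emph{pseudo-reflection} if $T-1$ has rank one, so transvections are included.

\begin{cor}\label{recog}
An isolated complete intersection singularity $X$ of dimension $n\geq1$ with $\mu\geq2$ is a hypersurface singularity if and only if its monodromy representation modulo $2$ lifts to a representation $\pi^K(X)\to GL_\mu(\ZZ)$ in which the meridians of $D$ act as pseudo-reflections of determinant $(-1)^n$.
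\end{cor}

Our argument needs the embedding dimension to jump. It therefore does not decide Brieskorn's original question, in which the special fibre is a hypersurface as well.

The proof combines two ideas that are known in other settings. The first is to use the monodromy of a branched double cover to detect loops which the ordinary monodromy does not see, as Carlson and Toledo \cite{ct} did for projective hypersurfaces. The second comes from microlocal sheaf theory \cite{ks}: vanishing cycles form a local system on the space of non-zero conormal vectors to the discriminant. We use it in an elementary form. If $X$ has embedding codimension $k$, then the limits of these vectors at the origin form a copy of $\CC^k-\{0\}$. For $k\geq2$ this space is simply connected, and that determines the determinant of a meridian.

Section 2 recalls the geometry of the discriminant, and section 3 proves the constraint on determinants. Section 4 treats surjectivity in the weighted homogeneous case. The last two sections contain the proofs of the theorem and of the corollaries.

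\section{discriminant geometry}

Write $X$ as the zero set of $f=(f_1,\dots,f_k)$ in $(\CC^N,0)$, where $N=n+k$ and all $f_i$ vanish to order at least two. Thus $X$ is a hypersurface singularity exactly if $k=1$.

Every versal deformation is the product of the semi-universal one with a smooth factor, so we are free to choose a convenient one. We take
\[
F_s\quad=\quad f+s,
\]
where $s$ ranges over the $k$-tuples of polynomials of degree at most $M$, for a large $M$. Fix a Milnor ball $B\subset\CC^N$ and then a sufficiently small ball $S$ of such tuples, and put $X_s=F_s^{-1}(0)\cap B$. By the local conic structure of $D$, the group $\pi_1(S-D)$ is finitely generated and does not change when $S$ shrinks.

We need the following standard facts, for which we refer to \cite{loo} and \cite{te1}.

\begin{enumerate}
\item[(A)] The discriminant $D$ is an irreducible hypersurface. In particular its \emph{meridians}, the positive loops around its smooth points, are all conjugate. At each $s\in S$, the classifying map to the product of the semi-universal bases of the singular points of $X_s$ is a submersion.
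\item[(B)] There is an analytic subset $Z\subset D$, of codimension at least three in $S$, such that for $s\in D-Z$ the singularities of $X_s$ are of type $A_1$, $2A_1$ or $A_2$.
\item[(C)] The lattices $H_n(X_s;\ZZ)$ form a local system $H$ of rank $\mu$ on $S-D$. A meridian with vanishing cycle $\delta$ acts by $v\mapsto v\pm\langle v,\delta\rangle\delta$, with determinant $(-1)^{n+1}$. The vanishing cycles generate $H$ and form a single orbit up to sign.
\item[(D)] For $s\in D$, the direct sum of the Milnor lattices of the singular points of $X_s$ embeds into $H$ over $S_s-D$, with torsion-free cokernel.
\end{enumerate}

At a point of type $2A_1$ the discriminant has two transversal branches, and the local group is $\ZZ^2$. At a point of type $A_2$ it has a cuspidal edge, and the local group is the braid group $Br_3$. In both cases we call two standard generators $\sigma_1,\sigma_2$ of the local group a \emph{standard pair}. They are meridians, and their vanishing cycles are a basis of the sublattice in (D).

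\begin{lemma}\label{modtwo}
Suppose $k\geq2$. Then every meridian acts on $H/2H$ as a transformation $T$ for which the image of $T-1$ is a line. The two lines belonging to a standard pair are distinct.
\end{lemma}

\begin{proof}
Choose a non-zero vector $v$ which is isotropic for the quadratic part of $f_k$. Since $N-1\geq n+1$, there is a subspace $V$ of dimension $n+1$ with $v\in V\subset v^\perp$. Add to $f_1,\dots,f_{k-1}$ small linear forms which cut out $V$. The resulting fibre has a hypersurface singularity with degenerate Hessian at the origin, and such a singularity deforms to $A_2$.

Hence some two vanishing cycles have intersection number $\pm1$. By (C), every vanishing cycle $\delta$ then has odd intersection number with some element of $H$. So the image of $T-1$ on $H/2H$ is the line spanned by $\delta$. By (D), the vanishing cycles of a standard pair are linearly independent modulo $2$.
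\end{proof}

Hypersurface singularities carry a second representation, of the opposite parity.

\begin{lemma}\label{susp}
Let $Y$ be an isolated hypersurface singularity of dimension $n\geq1$ with Milnor number $\mu\geq2$. There is a representation
\[
\rho_Y:\quad\pi^K(Y)\quad\longrightarrow\quad GL_\mu(\ZZ)
\]
which agrees modulo $2$ with the monodromy of $Y$, and in which meridians act as pseudo-reflections of determinant $(-1)^n$.
\end{lemma}

\begin{proof}
Let $\varphi$ be an equation of $Y$ in $n+1$ variables. Adding the square of a new variable $w$ to a versal unfolding of $\varphi$ gives a versal unfolding of $\varphi+w^2$ with the same discriminant. Let $\rho_Y$ be its monodromy. By (C) in dimension $n+1$, meridians act with determinant $(-1)^n$. They act non-trivially, since $\varphi+w^2$ deforms to $A_2$.

A distinguished system of paths gives $\mu$ meridians which generate $\pi^K(Y)$, and a basis of each of the two Milnor lattices. The two intersection matrices agree up to signs off the diagonal \cite[Ch.~2]{agv}, and their diagonal entries are even. By the Picard--Lefschetz formula, the two representations agree modulo $2$.
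\end{proof}

\section{root lines}

The \emph{root line} of a pseudo-reflection $T$ is the image of $T-1$. Note that $T$ acts on it as multiplication by $\det T$.

\begin{defi}
A finite-dimensional complex representation of $\pi^K(X)$ is of \emph{Picard--Lefschetz type} if the meridians act as pseudo-reflections, and the two members of every standard pair have distinct root lines.
\end{defi}

This section is devoted to the following constraint.

\begin{prop}\label{det}
Suppose $k\geq2$. Then in every representation of $\pi^K(X)$ of Picard--Lefschetz type the meridians have determinant $(-1)^{n+1}$.
\end{prop}

We regard the root lines as a local system on an open part of
\[
\Lambda\quad=\quad\big\{(s,x,y)\in S\times B\times(\CC^k-\{0\})\;\big|\; F_s(x)=0,\quad y\cdot dF_s(x)=0\big\}.
\]
Here $y\cdot dF_s=\sum y_i\,dF_{s,i}$, and $B$ is taken to be open. The group $\CC^*$ acts on $\Lambda$ by scaling $y$. Let $\Lambda'\subset\Lambda$ be the part over $D-Z$, and let $\Lambda^\circ\subset\Lambda'$ be the part over the points of type $A_1$.

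\begin{lemma}\label{conormal}
The space $\Lambda$ is a complex manifold of dimension $m=\dim S$. The analytic subset $\Lambda-\Lambda'$ has codimension at least two, and $\Lambda'-\Lambda^\circ$ is a smooth hypersurface in $\Lambda'$.
\end{lemma}

\begin{proof}
For fixed $x$, the $1$-jet of $F_s$ at $x$ is a submersive function of $s$. Since $y\neq0$, the $k+N$ equations of $\Lambda$ have independent differentials. This proves the first claim.

For the same reason, the pairs $(s,x)$ with $F_s(x)=0$ and $\operatorname{rk}dF_s(x)=k-r$ form a manifold of dimension $m+n-r(n+r)$. The part of $\Lambda$ over it has dimension
\[
m+n-r(n+r)+r\quad=\quad m-(r-1)(n+r),
\]
which is at most $m-3$ for $r\geq2$. The part with $r=1$ maps to $S$ with one-dimensional fibres, because each $X_s$ has finitely many singular points. Its points over $Z$ therefore form a set of dimension at most $m-2$. This proves the second claim.

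Finally, $\Lambda'$ is a $\CC^*$-bundle over the space of pairs $(s,x)$ with $s\in D-Z$ and $x$ singular on $X_s$. In the local models for $2A_1$ and $A_2$, this space is the normalization of $D$. The last claim follows.
\end{proof}

A point $(s,x,y)\in\Lambda$ defines a covector $\dot s\mapsto y\cdot\dot s(x)$ on $S$. It takes the value $1$ on the constant tuple $\beta(y)=\bar y/|y|^2$, so it is never zero. Differentiating $F_s(x)=0$ along $\Lambda$ shows that it is conormal to $D$ at the points of $\Lambda^\circ$. At these points $\beta(y)$ is therefore transversal to $D$.

Choose a positive continuous function $\eta$ on $\Lambda^\circ$, so small that each disc $\{s+u\beta(y)\mid |u|\leq\eta\}$ lies in $S$ and meets $D$ only in its centre. We obtain a \emph{push-off map}
\[
\nu:\quad\Lambda^\circ\longrightarrow S-D,\qquad (s,x,y)\mapsto s+\eta\beta(y).
\]
The boundaries of the discs form a continuous family of meridians based at the points $\nu(s,x,y)$.

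Now let $\rho$ be of Picard--Lefschetz type, with meridians of determinant $q$, and view it as a local system on $S-D$. The family of meridians defines an automorphism $T$ of $\nu^*\rho$. Hence
\[
\Phi_\rho\quad=\quad\operatorname{im}(T-1)
\]
is a local system of rank one on $\Lambda^\circ$.

\begin{lemma}\label{local}
The monodromy of $\Phi_\rho$ is
\begin{enumerate}
\item $q^{-1}$ along the circles $\theta\mapsto(s,x,e^{i\theta}y)$,
\item $1$ around the points of $\Lambda'-\Lambda^\circ$ of type $2A_1$,
\item $-1$ around the points of $\Lambda'-\Lambda^\circ$ of type $A_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\beta(e^{i\theta}y)=e^{-i\theta}\beta(y)$, the circle in (1) is pushed off to the inverse of the meridian. This proves (1).

For (2), write $D$ locally as $u_1u_2=0$, where $u_1=0$ is the branch belonging to the node $x$. Along this branch our covector is a nowhere vanishing multiple of $du_1$. So a small loop around $u_2=0$ is pushed off to the meridian $\sigma_2$. Let $T_i=\rho(\sigma_i)$ have root line $L_i$. Since $T_2$ commutes with $T_1$, it preserves $L_1$. Thus
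\[
(T_2-1)L_1\quad\subset\quad L_1\cap L_2\quad=\quad0,
\]
which proves (2).

For (3), choose local coordinates $a,b,\dots$ on $S$ such that the deformation of the singular point is $w^3+aw+b$ plus a sum of squares. The discriminant is normalized by $(a,b)=(-3\xi^2,2\xi^3)$, and it has the conormal covector $db+\xi\,da$. Our covector is a multiple of this one by a function which vanishes nowhere, not even at $\xi=0$. Along a small loop $\xi=\varepsilon e^{i\theta}$, the push-off by $\beta$ is therefore homotopic to the push-off in a constant $b$-direction. The latter is a loop of polynomials
\[
(w-\xi)^2(w+2\xi)+u,\qquad \xi=\varepsilon e^{i\theta},
\]
with constant $u$ and $0<|u|\ll\varepsilon^3$.

Letting both $\arg\xi$ and $\arg u$ vary, we get a torus in the discriminant complement. On it, the circle with constant $\xi$ is the meridian $\sigma_1$. The circle $(e^{i\theta}\xi,e^{3i\theta}u)$ rotates the three roots rigidly through a full turn, so it represents $(\sigma_1\sigma_2\sigma_1)^2$. Hence our loop is
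\[
(\sigma_1\sigma_2\sigma_1)^2\,\sigma_1^{-3}.
\]
The plane $L_1\oplus L_2$ is invariant under $T_1$ and $T_2$, and both have determinant $q$ on it. Conjugation by $W=T_1T_2T_1$ exchanges $T_1$ and $T_2$, so $W$ exchanges $L_1$ and $L_2$. On this plane $W$ has therefore trace $0$ and determinant $q^3$, whence $W^2=-q^3$. The loop acts on $L_1$ by $-q^3\cdot q^{-3}=-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{det}]
Let $\rho_0$ be the monodromy on $H\otimes\CC$. It is of Picard--Lefschetz type by (C), (D) and Lemma \ref{modtwo}, and its meridians have determinant $q_0=(-1)^{n+1}$.

By Lemma \ref{local}, the local system $\Phi_\rho\otimes\Phi_{\rho_0}^{-1}$ has trivial monodromy around $\Lambda'-\Lambda^\circ$, so it extends to $\Lambda'$. Removing an analytic subset of codimension at least two from a complex manifold does not change the fundamental group. By Lemma \ref{conormal}, the local system thus extends to all of $\Lambda$.

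Its monodromy along the circle $\theta\mapsto(s,x,e^{i\theta}y)$ is a locally constant function on $\Lambda$. This function equals $q_0/q$ on the dense subset $\Lambda^\circ$, hence everywhere. But $df(0)=0$, so $\Lambda$ contains
\[
\{0\}\times\{0\}\times(\CC^k-\{0\}),
\]
which is simply connected for $k\geq2$. The circles in this subset are contractible, and so $q=q_0$.
\end{proof}

We shall use the proposition in the following integral form.

\begin{prop}\label{nolift}
Suppose $k\geq2$. Let $\rho:\pi^K(X)\to GL_\mu(\ZZ)$ be a representation whose reduction modulo $2$ is isomorphic to $H/2H$, and in which meridians act as pseudo-reflections. Then their determinant is $(-1)^{n+1}$.
\end{prop}

\begin{proof}
Suppose the members $T_1,T_2$ of a standard pair had the same root line. Let $e\in\ZZ^\mu$ be a primitive vector on this line. Then the images of $T_1-1$ and $T_2-1$ lie in $\ZZ e$, so modulo $2$ they lie in one line. This contradicts Lemma \ref{modtwo}. Hence $\rho$ is of Picard--Lefschetz type, and Proposition \ref{det} applies.
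\end{proof}

\section{weighted arcs}

For hypersurfaces, the constant perturbations show that $\spe_s$ is surjective along the $\mu$-constant stratum. For weighted homogeneous complete intersections we use a weighted arc instead. As in \cite{lo}, the point is that the Zariski--van Kampen argument does not require a generic direction.

Assume that $f_i$ is weighted homogeneous of degree $d_i$, for positive integral weights of the variables. Use the monomial coefficients $s_j$ as coordinates on $S$. The coefficient of a monomial of weighted degree $e$ in the $i$-th equation gets the weight $w_j=d_i-e$. The perturbations in Theorem \ref{main}(2) are the small elements of
\[
\Sigma\quad=\quad\{s\in S\mid s_j=0\text{ whenever }w_j>0\}.
\]

\begin{lemma}\label{arc}
There are a closed disc $K\subset\CC$ around $0$, a holomorphic arc $\gamma:K\to S$ with $\gamma(0)=0$, and a ball $V\subset S$ around $0$, such that for $s\in\Sigma\cap V$ and $\lambda\in K$
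\[
s+\gamma(\lambda)\in D\quad\Longleftrightarrow\quad\lambda=0 .
\]
\end{lemma}

\begin{proof}
The germ of $D$ is invariant under the circle action with weights $w_j$. So it has an equation $\Delta$ all of whose monomials have the same weight $d$. Let $\Delta^+$ be the polynomial obtained by setting all coordinates of non-positive weight equal to zero. The constant terms of $s$ have positive weight, and general constants smooth $X$. Hence $\Delta^+\neq0$, and then $\Delta(0)=0$ gives $d>0$.

Choose $c$ with $\Delta^+(c)\neq0$. Put $\gamma_j(\lambda)=c_j\lambda^{w_j}$ for $w_j>0$, and $\gamma_j=0$ otherwise. In each monomial of $\Delta$, the variables of positive weight contribute a weight of at least $d$. Therefore
\[
\Delta\big(s+\gamma(\lambda)\big)\quad=\quad\lambda^d\,u(s,\lambda)\qquad\text{for }s\in\Sigma,
\]
where $u$ is holomorphic and $u(0,0)=\Delta^+(c)\neq0$. It remains to take $K$ and $V$ small.
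\end{proof}

\begin{prop}\label{onto}
For all sufficiently small $s\in\Sigma$, the map $\spe_s$ is surjective and $s$ lies in the $\mu$-constant stratum. The singularities $X_s$ and $X$ have the same algebraic monodromy group.
\end{prop}

\begin{proof}
Let $\Psi(v,\lambda)=v+\gamma(\lambda)$. Shrink $V$ so that $\Psi$ maps $V\times K$ into $S$ and $V\times\partial K$ into $S-D$. Put $U=(V\times K)-\Psi^{-1}(D)$. Since $U$ contains $(V-D)\times\{0\}$, the map $\Psi_*:\pi_1(U)\to\pi_1(S-D)$ is surjective.

The hypersurface $\Psi^{-1}(D)$ is finite over $V$. Hence $U\to V$ is a bundle of punctured discs over the complement $V^\circ$ of a proper analytic subset. A point of $\partial K$ gives a section, so the fundamental group of this bundle is generated by the loops in one fibre and the loops in the section. This group surjects onto $\pi_1(U)$. The loops in the section die in $U$, because the section extends over the ball $V$. Thus $\pi_1(U)$ is generated by the loops in the fibre over any $v\in V^\circ$.

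Now let $s\in\Sigma\cap V$. By Lemma \ref{arc}, all punctures of the fibre over $v$ tend to $\lambda=0$ as $v$ tends to $s$. For $v\in V^\circ$ close to $s$, the fibre therefore retracts onto a smaller punctured disc which $\Psi$ maps into $S_s-D$. So $\spe_s$ is surjective.

By Lemma \ref{arc}, the fibre $X_s$ has a singular point. Its Milnor lattice is a sublattice of $H$ which is invariant under $\pi_1(S_s-D)$, hence under $\pi^K(X)$. It contains a vanishing cycle, so it is all of $H$ by (C). This proves the remaining claims.
\end{proof}

\section{proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By assumption $k\geq2$. The proof of Lemma \ref{modtwo} shows that $X$ deforms to $A_2$, so $\mu\geq2$. Let $Y$ be the hypersurface singularity of $X_s$. By (D), its Milnor lattice is all of $H$.

If $\spe_s$ is not surjective, then (1) holds. So assume that it is surjective. We claim that the representation $\rho_Y$ of Lemma \ref{susp} is non-trivial on the kernel of $\spe_s$.

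Otherwise $\rho_Y=\rho\circ\spe_s$ for a representation $\rho$ of $\pi^K(X)$. The map $\spe_s$ sends meridians to meridians, and all meridians of $\pi^K(X)$ are conjugate. So under $\rho$ they all act as pseudo-reflections of determinant $(-1)^n$. The reduction of $\rho$ modulo $2$ is isomorphic to $H/2H$, since this holds after composition with the surjection $\spe_s$. This contradicts Proposition \ref{nolift}. The claim follows, and with it (1).

In the situation of (2), the map $\spe_s$ is surjective by Proposition \ref{onto}. By the claim, some element of its kernel has non-trivial image under $\rho_Y$. That image remains non-trivial in $Q=GL_\mu(\ZZ/p)$ for a large prime $p$. Therefore the map
\[
\spe_s^*:\quad\Hom\big(\pi^K(X),Q\big)\quad\longrightarrow\quad\Hom\big(\pi^K(X_s),Q\big)
\]
is injective but not surjective. Both sets are finite, since both groups are finitely generated. So the two groups have different numbers of homomorphisms to the finite group $Q$, and their profinite completions are not isomorphic.
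\end{proof}

\section{examples and plane branches}

It remains to deduce the corollaries.

\begin{proof}[Proof of Corollary \ref{alldim}]
Give each $x_i$ the weight $2$ and $z$ the weight $5$. Then $X_0$ is defined by the weighted homogeneous equations $g$ and $z^2-h$, of degrees $4$ and $10$. Neither has a linear term, so $X_0$ is not a hypersurface singularity.

Since $h$ is general, the hypersurfaces $g=0$ and $h=0$ in $\PP^n$ are transversal, which for $n=1$ means disjoint. Every non-zero point of $X_0$ has $x\neq0$, hence $dg\neq0$. The differentials of the two equations are then independent if $z\neq0$, and by transversality also if $z=0$. So the singularity is isolated.

The term $tz$ has weighted degree $5>4$, so Proposition \ref{onto} applies for small $t$. It shows that the Milnor number and the algebraic monodromy group are constant. For $t\neq0$ we can eliminate $z$, and $X_t$ becomes the hypersurface singularity
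\[
g(x)^2\quad=\quad t^2h(x).
\]
Theorem \ref{main}(2) gives the claim for small $t\neq0$. All $X_t$ with $t\neq0$ are isomorphic by rescaling.
\end{proof}

\begin{proof}[Proof of Corollary \ref{branch}]
Suppose $C$ has $r\geq2$ characteristic exponents. Its semigroup has $r+1$ minimal generators, so $C^\Gamma$ has embedding dimension $r+1\geq3$.

Teissier \cite{te2} proved that $C^\Gamma$ is a weighted homogeneous complete intersection. He also proved that $C$ is the general fibre of a $\CC^*$-equivariant deformation of $C^\Gamma$ in which each equation is perturbed by terms of higher weighted degree. Proposition \ref{onto} and Theorem \ref{main} now give the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{recog}]
The lift exists for hypersurface singularities by Lemma \ref{susp}. For all other complete intersections it is excluded by Proposition \ref{nolift}.
\end{proof}

\begin{remark}
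For $k=1$ the fibre of $\Lambda$ over the origin is $\CC^*$. The circles used in the proof of Proposition \ref{det} then do not contract, and by Lemma \ref{susp} both determinants $1$ and $-1$ occur once $\mu\geq2$. In a $\mu$-constant family of hypersurfaces the second representation is thus present for all members, and our obstruction cannot distinguish between them.
\end{remark}

\end{document}
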